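\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\Zu}{\widehat{\mathbb Z}^{*}}
\newcommand{\BB}{\mathfrak B}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}

\title[Sieves without density]{Sieves without density in \'etale algebras and in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Davenport--Erd\H{o}s theorem; Logarithmic density; Dirichlet density}

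\begin{document}

\begin{abstract}
We show that the Davenport--Erd\H{o}s theorem holds for the integers of an \'etale $\Q$-algebra, counted in boxes, if and only if the algebra is a field. In particular, a union of lattices $a\Z\times b\Z$ need not have a logarithmic density. We also construct distinct moduli $n_i$ and residues $a_i$ such that the primes $p$ avoiding $a_i$ modulo $n_i$ for all $n_i\le p$ have no Dirichlet density. This gives a negative answer, in every dimension $d\ge2$ and for the primes, to a question of Erd\H{o}s on sieves with one class per modulus. His original question, for $\N$, remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Besicovitch discovered that the integers divisible by some member of a given sequence need not have a natural density \cite{Bes}. Soon afterwards, Davenport and Erd\H{o}s proved that they always have a logarithmic density, equal to the limit of the densities obtained from finitely many members \cite{DE36,DE51}. This is a local-to-global principle that requires no hypothesis on the sequence, and it underlies the dynamical theory of $\mathcal B$-free integers \cite{DKKL}. Huck extended it to the ideals of a number field, ordered by norm \cite{Huck}.

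Erd\H{o}s asked whether logarithmic density still exists when the zero classes are replaced by arbitrary ones \cite{Er61}. Each class must then be prevented from acting below its modulus, since otherwise sparse moduli can delete almost any prescribed set. Accordingly, we call a sequence of pairs $(n_i,a_i)$ with $1\le n_1<n_2<\cdots$ a \emph{delayed sieve}, and we say that $m\in\N$ \emph{survives} it if
\[
m<n_i\quad\text{or}\quad m\not\equiv a_i \pmod{n_i}\qquad\text{for every } i.
\]
Whether the survivors always have a logarithmic density is Problem 25 in \cite{Bloom}. For the version with arbitrarily many classes per modulus, which is Problem 486 there, a counterexample has been proposed by Wang \cite{Wang}.

Ara\'ujo has recently studied sieves in the rings of integers of \'etale $\Q$-algebras, a setting that includes both number fields and the lattices $\Z^d$ \cite{Ara}. He shows that the elements lying in none of a family of ideals have the expected density along boxes, provided that the ideals are pairwise coprime and their norms have summable reciprocals. Here we determine the algebras in which the Davenport--Erd\H{o}s theorem holds for \emph{all} families of ideals, and we answer Erd\H{o}s's question for the primes. We do not settle Problem 25 itself; Remark~\ref{rem:N} explains where our constructions stop.

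To state the results we need some notation. An \'etale $\Q$-algebra is a product $K=K_1\times\cdots\times K_r$ of number fields, and its ring of integers is $\OO=\OO_1\times\cdots\times\OO_r$. Let $\|x\|$ be the maximum of $|\sigma(x)|$ over the homomorphisms $\sigma:K\to\C$, and let $B(X)=\{x\in\OO:\|x\|\le X\}$. For $E\subseteq\OO$ and $X>1$ put
\[
d_X(E)=\frac{|E\cap B(X)|}{|B(X)|},\qquad
\delta_X(E)=\frac1{\log X}\int_1^X d_T(E)\,\frac{dT}{T}.
\]
The limits of these quantities as $X\to\infty$, when they exist, are the \emph{natural} and the \emph{logarithmic density} of $E$. For symmetric subsets of $\Z$ they agree with the usual notions, by partial summation.

Given a family $\BB$ of ideals of finite index in $\OO$, let $F(\BB)$ be the set of elements of $\OO$ that lie in none of them. Write $\PP$ for normalized Haar measure on the profinite completion $\Oh$, and define the \emph{local density}
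\[
\rho(\BB)=1-\PP\Big(\bigcup_{\gb\in\BB}\gb\Oh\Big).
\]
If $\BB$ is finite, then $F(\BB)$ is periodic and has natural density $\rho(\BB)$. In general $\rho(\BB)$ is the infimum of these densities over the finite subfamilies of $\BB$.

\begin{theorem}\label{thm:main}
Let $K$ be an \'etale $\Q$-algebra and let $0<\varepsilon<1$.
\begin{enumerate}
\item[\textup{(a)}] If $K$ is a field, then $F(\BB)$ has logarithmic density $\rho(\BB)$ for every family $\BB$.
\smallskip
\item[\textup{(b)}] If $K$ is not a field, then there is a family $\BB$ of principal ideals of finite index such that $\rho(\BB)\ge1-\varepsilon$ and $F(\BB)$ has natural density $0$.
\smallskip
\item[\textup{(c)}] The family in \textup{(b)} can be chosen to contain a subfamily $\BB'$ for which
\[
\liminf_{X\to\infty}\delta_X(F(\BB'))=0\qquad\text{and}\qquad
\limsup_{X\to\infty}\delta_X(F(\BB'))\ge1-\varepsilon.
\]
\end{enumerate}
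\end{theorem}

Part (a), which adapts the argument of \cite{DE51} to boxes, is proved in Section~\ref{sec:fields}. Parts (b) and (c) are proved in Section~\ref{sec:products}.

For $K=\Q^d$ the ideals in question are the lattices $b_1\Z\times\cdots\times b_d\Z$, and each is used with a single class, the zero class. The delay is automatic, because a point of this lattice with nonzero coordinates satisfies $|x_i|\ge |b_i|$ for every $i$. Thus part (c) answers the $d$-dimensional form of Erd\H{o}s's question in the negative for all $d\ge2$.

Our method is to delete each typical element by a class of its own, chosen so that a random member of the class in the completion is almost always atypical. For instance, a typical integer of size $X$ has about $\log\log X$ prime factors, whereas a random profinite multiple of it has about twice as many below $X$. Erd\H{o}s used this discrepancy in \cite{Er35} to study integers with a divisor in a dyadic interval. In one field the resulting saving is too small to be summed over all dyadic scales. A box in a product of fields forces two coordinates to have the same scale, so the saving is squared while the number of scales stays the same.

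The same method applies to the primes. For a set $E$ of primes and $s>1$ put
\[
\lambda_s(E)=\sum_{p\in E}p^{-s}\Big/\sum_p p^{-s};
\]
the Dirichlet density of $E$ is the limit of $\lambda_s(E)$ as $s\to1^+$.

\begin{theorem}\label{thm:primes}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item There is a delayed sieve whose classes cover a subset of $\Zu$ of normalized Haar measure at most $\varepsilon$, although only $o(x/\log x)$ of the primes up to $x$ survive it.
\smallskip
\item There is a delayed sieve whose set $A$ of surviving primes satisfies
\[
\liminf_{s\to1^+}\lambda_s(A)=0\qquad\text{and}\qquad
\limsup_{s\to1^+}\lambda_s(A)\ge1-\varepsilon.
\]
In particular, $A$ has no Dirichlet density.
\end{enumerate}
\end{theorem}

In the proof, the modulus assigned to a prime records the auxiliary primes at which it is a square. Letting a modulus record a pattern of labels at auxiliary primes is an idea from \cite{Wang}. That manuscript is cited from memory, and no result from it is used. The alternation of deleting stages with long pauses goes back to \cite{Bes}.

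The paper is organized as follows. Section~\ref{sec:principles} contains two general lemmas, one measuring the saving described above and one producing oscillation. In Section~\ref{sec:boxes} we collect estimates for algebraic integers in boxes; the main one is Proposition~\ref{prop:block}. Sections~\ref{sec:fields} and~\ref{sec:products} treat fields and products of fields, respectively, and Section~\ref{sec:primes} contains the proof of Theorem~\ref{thm:primes}.

\section{Atypical classes and oscillation}\label{sec:principles}

We begin with the probabilistic estimate behind both constructions. Its second part concerns an event that forces nearly the expected number of successes in advance.

\begin{lemma}\label{lem:tail}
Let $(E_i)_{i\in I}$ be a finite family of independent events with $\PP(E_i)\le\pi\le1/2$. Put $\omega=\sum_i1_{E_i}$, $t=\sum_i\PP(E_i)$ and $Z=\{\omega>1.01\,t\}$.
\begin{enumerate}
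\item $\PP(Z)\le e^{-t/30000}$.
\smallskip
\item Let $S\subseteq I$ with $|S|\ge0.99\,t$, and let $C$ be an event that is contained in $\bigcap_{i\in S}E_i$ and is independent of the family $(E_i)_{i\notin S}$. Then
\[
\PP(C\setminus Z)\le \PP(C)\,e^{-(0.89-\pi)t}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u>0$ independence gives $\EE\, u^{\omega}\le e^{(u-1)t}$. Part (1) follows from Markov's inequality with $u=1.01$, because $1.01\log1.01-0.01>1/30000$.

In part (2) we may assume $|S|\le1.01\,t$, since otherwise $C\subseteq Z$. The count $\omega'=\sum_{i\notin S}1_{E_i}$ then has mean at least $(1-1.01\pi)t$. It is independent of $C$, and it is at most $0.02\,t$ on $C\setminus Z$. Since $1-e^{-3}>0.95$,
\[
\PP(\omega'\le0.02\,t)\le e^{0.06t}\,\EE\, e^{-3\omega'}
\le e^{0.06t-0.95(1-1.01\pi)t}\le e^{-(0.89-\pi)t}.\qedhere
\]
\end{proof}

The next lemma turns a failure of the local-to-global principle into the failure of a limit to exist.

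\begin{lemma}\label{lem:osc}
Let $(\mu_\tau)_{\tau>1}$ be probability measures on a countable set, let $(D_j)_{j\ge J}$ be subsets of that set, and let $\varepsilon>0$. Suppose that
\begin{enumerate}
\item every point lies in only finitely many $D_j$;
\smallskip
\item $\limsup_{\tau\to\infty}\mu_\tau\big(\bigcup_{J\le j\le M}D_j\big)\le\varepsilon$ for every $M\ge J$;
\smallskip
\item $\lim_{\tau\to\infty}\mu_\tau\big(\bigcup_{j\ge L}D_j\big)=1$ for every $L\ge J$.
\end{enumerate}
Then there is an infinite set $I$ of indices such that $D=\bigcup_{j\in I}D_j$ satisfies
\[
\liminf_{\tau\to\infty}\mu_\tau(D)\le\varepsilon\qquad\text{and}\qquad
\limsup_{\tau\to\infty}\mu_\tau(D)=1.
\]
\end{lemma}

\begin{proof}
Set $L_1=J$, and suppose $L_k$ has been chosen. By (3) and countable additivity there are $\sigma_k>k$ and $M_k\ge L_k$ with
\[
\mu_{\sigma_k}\Big(\bigcup_{L_k\le j\le M_k}D_j\Big)>1-\frac1k.
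\]
By (2) there is $\tau_k>k$ with $\mu_{\tau_k}\big(\bigcup_{J\le j\le M_k}D_j\big)<\varepsilon+1/k$. By (1) the sets $\bigcup_{j\ge L}D_j$ decrease to the empty set, so we can choose $L_{k+1}>M_k$ with $\mu_{\tau_k}\big(\bigcup_{j\ge L_{k+1}}D_j\big)<1/k$. Let $I$ be the union of the integer intervals $[L_k,M_k]$. Then $\mu_{\sigma_k}(D)>1-1/k$ and $\mu_{\tau_k}(D)<\varepsilon+2/k$ for every $k$.
\end{proof}

\section{Estimates for algebraic integers in boxes}\label{sec:boxes}

In this section $K$ is a number field of degree $n$, implied constants depend only on $K$, and $N$ denotes the absolute norm of an ideal or of an element. We use Mertens' theorem for number fields \cite{Ros} in the form
\begin{equation}\label{eqn:mertens}
\sum_{N\gp\le y}\frac1{N\gp}=\log\log y+O(1),\qquad
\Pi(y):=\prod_{N\gp\le y}\Big(1-\frac1{N\gp}\Big)^{-1}\ll\log y\qquad(y\ge3).
\end{equation}
Since $\OO$ is a lattice in $K\otimes\R$ and $\|\cdot\|$ extends to a norm on that space, there is a constant $c>0$ such that
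\begin{equation}\label{eqn:count}
|B(X)|=cX^n+O(X^{n-1})\quad\text{and}\quad |B(X)|\gg X^n\qquad(X\ge1).
\end{equation}

For large integers $h$, let $\mathcal P_h$ be the set of prime ideals with $10\le N\gp\le 2^{e^h/4}$. Define
\[
t_h=\sum_{\gp\in\mathcal P_h}\frac1{N\gp},\qquad
\omega_h(z)=|\{\gp\in\mathcal P_h: z\in\gp\Oh\}|,\qquad
Z_h=\{z\in\Oh:\omega_h(z)>1.01\,t_h\}.
\]
By \eqref{eqn:mertens}, $t_h=h+O(1)$. To the dyadic scale $2^j$ we attach the index $h(j)=\lfloor\log j\rfloor$ and the set
\[
G_j=\big\{x\in B(2^j):\ Nx\ge 2^{jn}/h(j)\ \text{ and }\ \omega_{h(j)}(x)\ge0.99\,t_{h(j)}\big\}.
\]
Many consecutive scales share the same exceptional set $Z_h$, which is what keeps the total measure of these sets small.

\begin{prop}\label{prop:block}
With the notation above,
\begin{enumerate}
\item $|G_j|/|B(2^j)|\to1$ as $j\to\infty$;
\smallskip
\item $\sum_h\PP(Z_h)<\infty$;
\smallskip
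\item the set $U_j=\big(\bigcup_{x\in G_j}x\Oh\big)\setminus Z_{h(j)}$ satisfies $\PP(U_j)\ll j^{-3/4}$.
\end{enumerate}
\end{prop}

For the proof we need only a crude form of equidistribution in residue classes.

\begin{lemma}\label{lem:equi}
For every nonzero ideal $\ga$ and every $X\ge1$,
\[
d_X(\ga)=\frac1{N\ga}+O\Big(\frac{N\ga}{X}\Big).
\]
\end{lemma}

\begin{proof}
Let $q=N\ga$, so that $q\OO\subseteq\ga$. Fix a half-open fundamental parallelepiped $\Delta$ for $\OO$, and tile $K\otimes\R$ by the translates of $q\Delta$ under $q\OO$. In each tile, exactly a proportion $1/q$ of the points of $\OO$ belong to $\ga$. A point of $B(X)$ whose tile is not contained in the ball of radius $X$ has norm $\|\cdot\|$ greater than $X-q\operatorname{diam}\Delta$. By \eqref{eqn:count}, such points form a proportion $O(q/X)$ of $B(X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
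Write $X=2^j$, $h=h(j)$ and $y=2^{e^h/4}$, so that $y^4\le X$ and $|\mathcal P_h|\le ny$.

For part (1) we use Tur\'an's variance argument \cite{Tur}. Let $x$ be uniformly distributed in $B(X)$. By Lemma~\ref{lem:equi}, for $\gp,\gq\in\mathcal P_h$ the expectation of
\[
\Big(1_{\gp}(x)-\frac1{N\gp}\Big)\Big(1_{\gq}(x)-\frac1{N\gq}\Big)
\]
is $O(y^2/X)$ if $\gp\ne\gq$, and is at most $1/N\gp+O(y/X)$ if $\gp=\gq$. Summing over $\gp$ and $\gq$ gives $\EE(\omega_h(x)-t_h)^2\le t_h+O(1)$. Hence the proportion of $x\in B(X)$ with $\omega_h(x)<0.99\,t_h$ is $O(1/h)$.

For fixed $\eta>0$, the proportion of $x\in B(X)$ with $Nx\le\eta X^n$ tends to the relative volume of $\{v:Nv\le\eta\}$ in the unit ball of $K\otimes\R$. This volume tends to $0$ with $\eta$. Since $h\to\infty$, the proportion of $x$ with $Nx<X^n/h$ tends to $0$, and (1) follows.

The events $\gp\Oh$, for $\gp\in\mathcal P_h$, are independent and have probabilities $1/N\gp\le1/10$. Part (2) therefore follows from Lemma~\ref{lem:tail}(1) and $t_h=h+O(1)$.

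For part (3), let $x\in G_j$ and let $S$ be the set of $\gp\in\mathcal P_h$ that divide $x$. The event $x\Oh$ has probability $1/Nx\le h/X^n$. It is contained in $\gp\Oh$ for each $\gp\in S$, and it depends only on the components of $z\in\Oh$ at primes dividing $x$. Applying Lemma~\ref{lem:tail}(2) with $\pi=1/10$ and summing over $x$, we obtain
\[
\PP(U_j)\le|B(X)|\,\frac h{X^n}\,e^{-0.79t_h}\ll j^{-0.79}\log j\ll j^{-3/4}.\qedhere
\]
\end{proof}

To pass from elements to ideals we also need to bound the total weight of the generators of an ideal.

\begin{lemma}\label{lem:gen}
For a nonzero ideal $\ga$, let $\Gamma(\ga)=\{x\in\OO:x\OO=\ga\}$. Then $\Gamma(\ga)\cap B(T)$ is empty if $T^n<N\ga$, and
\[
\int_1^\infty d_T(\Gamma(\ga))\,\frac{dT}T\ll\frac1{N\ga}.
\]
\end{lemma}

\begin{proof}
If $x\in\Gamma(\ga)\cap B(T)$, then $N\ga/T^{n-1}\le|\sigma(x)|\le T$ for each of the $n$ embeddings $\sigma$. This gives the first assertion, and it shows that the vector $(\log|\sigma(x)|)_\sigma$ lies in a cube of side $\log(T^n/N\ga)$. By Dirichlet's unit theorem, the vectors arising from generators of $\ga$ lie in a translate of a fixed discrete subgroup of $\R^n$, and each arises from $O(1)$ generators. Thus
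\[
|\Gamma(\ga)\cap B(T)|\ll\big(1+\log(T^n/N\ga)\big)^n.
\]
Using \eqref{eqn:count} and substituting $u=T^n/N\ga$, we bound the integral by a constant times
\[
\frac1{N\ga}\int_1^\infty(1+\log u)^n\,\frac{du}{u^2}.\qedhere
\]
\end{proof}

\section{Logarithmic density in a number field}\label{sec:fields}

Let $K$ still be a number field. Following \cite{DE51}, we dominate the logarithmic average by an average over smooth ideals, which the Euler product identifies with Haar measure. Call a nonzero ideal \emph{$Y$-smooth} if all its prime factors have norm at most $Y$. For almost every $z\in\Oh$ the ideal
\[
\ga_Y(z)=\prod_{N\gp\le Y}\gp^{v_\gp(z)}
\]
is defined, and since the valuations $v_\gp(z)$ are independent geometric variables,
\begin{equation}\label{eqn:euler}
\PP(\ga_Y(z)=\ga)=\frac1{\Pi(Y)\,N\ga}\qquad\text{for every $Y$-smooth ideal }\ga.
\end{equation}

\begin{prop}\label{prop:dom}
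Let $\mathcal E$ be a set of nonzero ideals and let $E=\{x\in\OO:x\OO\in\mathcal E\}$. Then, for $X\ge3$ and $Y=X^n$,
\[
\delta_X(E)\ll\PP(\ga_Y(z)\in\mathcal E),
\]
with an implied constant that depends only on $K$.
\end{prop}

\begin{proof}
Every ideal of norm at most $Y$ is $Y$-smooth. Hence Lemma~\ref{lem:gen} and \eqref{eqn:euler} give
\[
\delta_X(E)\ll\frac1{\log X}\sum_{\ga\in\mathcal E,\ N\ga\le Y}\frac1{N\ga}
\le\frac{\Pi(Y)}{\log X}\,\PP(\ga_Y(z)\in\mathcal E),
\]
and $\Pi(Y)\ll\log X$ by \eqref{eqn:mertens}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(a)}]
We may assume that $\BB=\{\gb_1,\gb_2,\dots\}$ is infinite. Put $\BB_k=\{\gb_1,\dots,\gb_k\}$, and let $\mathcal E_k$ be the set of nonzero ideals that are divisible by a member of $\BB$ but by no member of $\BB_k$. Then
\[
F(\BB_k)\setminus F(\BB)=\{x\in\OO:x\OO\in\mathcal E_k\}.
\]
Take $X$ so large that $\gb_1,\dots,\gb_k$ are $Y$-smooth, where $Y=X^n$. If $\ga_Y(z)\in\mathcal E_k$, then $z\in\gb\Oh$ for some $\gb\in\BB$. Moreover $z\notin\gb_i\Oh$ for $i\le k$, because otherwise $\gb_i$ would divide $\ga_Y(z)$. The probability in Proposition~\ref{prop:dom} is therefore at most $\rho(\BB_k)-\rho(\BB)$, and
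\[
0\le\delta_X(F(\BB_k))-\delta_X(F(\BB))\ll\rho(\BB_k)-\rho(\BB).
\]
As $X\to\infty$, the term $\delta_X(F(\BB_k))$ tends to $\rho(\BB_k)$. Since $\rho(\BB_k)\to\rho(\BB)$ as $k\to\infty$, we conclude that $\delta_X(F(\BB))\to\rho(\BB)$.
\end{proof}

\section{Products of number fields}\label{sec:products}

Now let $K=K_1\times\cdots\times K_r$ with $r\ge2$. A superscript $(i)$ indicates that an object from Section~\ref{sec:boxes} belongs to the field $K_i$; in particular $B(X)=\prod_iB^{(i)}(X)$. For large $j$ define a finite family of principal ideals by
\[
\BB(j)=\big\{x_1\OO_1\times x_2\OO_2\times\OO_3\times\cdots\times\OO_r:\ x_1\in G_j^{(1)},\ x_2\in G_j^{(2)}\big\},
\]
and let $\BB_{\ge L}=\bigcup_{j\ge L}\BB(j)$.

\begin{prop}\label{prop:product}
For every large $L$, the set $F(\BB_{\ge L})$ has natural density $0$. On the other hand, $\rho(\BB_{\ge L})\to1$ as $L\to\infty$.
\end{prop}

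\begin{proof}
An element of $B(2^j)$ whose first two coordinates lie in $G_j^{(1)}$ and $G_j^{(2)}$ belongs to a member of $\BB(j)$. By Proposition~\ref{prop:block}(1), it follows that $d_{2^j}(F(\BB(j)))\to0$. If $2^{j-1}<X\le2^j$ and $j\ge L$, then
\[
d_X(F(\BB_{\ge L}))\le\frac{|B(2^j)|}{|B(2^{j-1})|}\,d_{2^j}(F(\BB(j))).
\]
The ratio on the right is bounded by \eqref{eqn:count}, which proves the first assertion.

Suppose that $z=(z_1,\dots,z_r)$ lies in $\gb\Oh$ for some $\gb\in\BB(j)$. Then either $z_i\in Z^{(i)}_{h(j)}$ for some $i\in\{1,2\}$, or else $z_1\in U_j^{(1)}$ and $z_2\in U_j^{(2)}$. The coordinates $z_1$ and $z_2$ are independent, so Proposition~\ref{prop:block}(3) gives
\[
1-\rho(\BB_{\ge L})\le\sum_{h\ge h(L)}\big(\PP(Z_h^{(1)})+\PP(Z_h^{(2)})\big)+O\Big(\sum_{j\ge L}j^{-3/2}\Big).
\]
By Proposition~\ref{prop:block}(2), the right-hand side tends to $0$ as $L\to\infty$.
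\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)} and \textup{(c)}]
Choose $J$ with $\rho(\BB_{\ge J})\ge1-\varepsilon$. By Proposition~\ref{prop:product}, the family $\BB=\BB_{\ge J}$ satisfies (b).

For (c), let $H=\{x\in\OO:x_1=0\}$, which has natural density $0$, and let $D_j$ be the union of the ideals in $\BB(j)$ with $H$ removed. We verify the hypotheses of Lemma~\ref{lem:osc} for the probability measures $\mu_\tau=\delta_\tau$. If $x\in D_j$, then $x_1$ is a nonzero multiple of an element of $G_j^{(1)}$, so $Nx_1\ge2^j/h(j)$; this gives (1). A finite union of the $D_j$ is contained in a finite union of ideals from $\BB$, whose natural density is at most $\varepsilon$; this gives (2). Hypothesis (3) follows from the first assertion of Proposition~\ref{prop:product}.

Let $I$ and $D$ be given by the lemma, and put $\BB'=\bigcup_{j\in I}\BB(j)$. The set $F(\BB')$ agrees with $\OO\setminus D$ outside $H$, and (c) follows.
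\end{proof}

\begin{remark}
The families $\BB_{\ge L}$ show that Proposition~\ref{prop:dom} has no analogue in a product of fields, even with the linear bound replaced by an arbitrary function tending to $0$ at $0$. The Euler product lets the two coordinates have unrelated logarithmic sizes, while the averages $\delta_X$ are concentrated where those sizes nearly agree.
\end{remark}

\section{Delayed sieves in the primes}\label{sec:primes}

In this section $\PP$ denotes normalized Haar measure on $\Zu=\prod_p\Z_p^*$. Quadratic residues take over the role that prime divisors played in Section~\ref{sec:boxes}. We use Chebyshev's bounds, the estimate $n/\varphi(n)\ll\log\log n$, Dirichlet's theorem on primes in progressions, and the Brun--Titchmarsh inequality \cite{MV}. The last of these states that, for $y>Q$, an interval of length $y$ in the positive reals contains at most
\[
\frac{2y}{\varphi(Q)\log(y/Q)}
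\]
primes in any given reduced class modulo $Q$.

Let $q_1<q_2<\cdots$ be the odd primes. For $z\in\Zu$, or for an integer $z$ prime to $q_1\cdots q_k$, put
\[
S_k(z)=\{i\le k: z\text{ is a square modulo }q_i\}.
\]
The events $\{z\in\Zu:i\in S_k(z)\}$ are independent and have probability $1/2$. We use Lemma~\ref{lem:tail} with $t=k/2$ and $\pi=1/2$, and we write
\[
W_k=\{z\in\Zu:|S_k(z)|>1.01\,k/2\}
\]
for the corresponding exceptional set. For large $j$ let
\[
k(j)=\big\lfloor\sqrt{\log j}\,\big\rfloor,\qquad Q_j=q_1\cdots q_{k(j)}.
\]
Then $\log Q_j\ll k(j)\log k(j)$, so $Q_j=j^{o(1)}$. Let $R_j$ be the set of primes $p\in(2^j,2^{j+1}]$ such that $|S_{k(j)}(p)|\ge0.99\,k(j)/2$.

\begin{prop}\label{prop:primeblock}
For all sufficiently large $j$ the following hold.
\begin{enumerate}
\item The number of primes in $(2^j,2^{j+1}]\setminus R_j$ is $O\big(2^j/(j\,k(j))\big)$.
\smallskip
\item There are distinct integers $n(p)\in(2^{j-1},2^j]$, indexed by $p\in R_j$, such that the classes $C_p=\{z\in\Zu:z\equiv p\pmod{n(p)}\}$ satisfy
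\[
\PP\Big(\bigcup_{p\in R_j}C_p\setminus W_{k(j)}\Big)\ll\frac{\log j}{j}\,e^{-k(j)/6}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $k=k(j)$ and $Q=Q_j$. All primes in $(2^j,2^{j+1}]$ exceed $Q$, and $S_k(p)$ depends only on $p$ modulo $Q$. By Chebyshev's inequality, the reduced classes with $|S_k|<0.99\,k/2$ number $O(\varphi(Q)/k)$. Part (1) follows on applying the Brun--Titchmarsh inequality to each of them.

For $S\subseteq\{1,\dots,k\}$ let $Q(S)=\prod_{i\in S}q_i$. The interval $(2^{j-1},2^j]$ contains at least $2^{j-1}/Q-1$ integers $n\equiv Q(S)\pmod Q$, and each of them satisfies $\gcd(n,Q)=Q(S)$. Since $Q=j^{o(1)}$ and $|R_j|\ll2^j/j$, there are more than $|R_j|$ such integers once $j$ is large. We can therefore choose distinct integers $n(p)$ in this interval with
\[
\gcd(n(p),Q)=Q(S_k(p))\qquad\text{for every }p\in R_j.
\]

The prime $p$ exceeds $n(p)$, so its class is reduced and
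\[
\PP(C_p)=\frac1{\varphi(n(p))}\ll\frac{\log j}{2^j}.
\]
If $i\in S_k(p)$, then $q_i$ divides $n(p)$, and every $z\in C_p$ is a square modulo $q_i$. The primes $q_i$ with $i\le k$ and $i\notin S_k(p)$ do not divide $n(p)$, so $C_p$ is independent of the residues of $z$ modulo these primes. Lemma~\ref{lem:tail}(2) now gives
\[
\PP(C_p\setminus W_k)\le\PP(C_p)\,e^{-0.39k/2}\le\PP(C_p)\,e^{-k/6}.
\]
Summing over the $O(2^j/j)$ primes in $R_j$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
The series $\sum_k\PP(W_k)$ converges by Lemma~\ref{lem:tail}(1). The bounds in Proposition~\ref{prop:primeblock}(2) are also summable over $j$, by comparison with
\[
\int_1^\infty\frac{\log u}{u}\,e^{-\sqrt{\log u}/6}\,du=\int_0^\infty v\,e^{-\sqrt v/6}\,dv.
\]
Hence there is $J$ such that
\begin{equation}\label{eqn:footprint}
\PP\Big(\bigcup_{j\ge J}\bigcup_{p\in R_j}C_p\Big)\le\varepsilon.
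\end{equation}
Moduli attached to different $j$ lie in disjoint intervals. Thus the pairs $(n(p),p)$ with $p\in R_j$ and $j\ge J$, listed by increasing modulus, form a delayed sieve. No $p\in R_j$ survives it, because $p>n(p)$. By Proposition~\ref{prop:primeblock}(1), the number of surviving primes up to $x$ is $o(x/\log x)$. This proves part (1).

For part (2), let $D_j$ be the set of primes $\ell$ such that $\ell\ge n(p)$ and $\ell\equiv p\pmod{n(p)}$ for some $p\in R_j$. We apply Lemma~\ref{lem:osc} to the measures $\mu_\tau=\lambda_{1+1/\tau}$. Hypothesis (1) holds because every element of $D_j$ exceeds $2^{j-1}$. By Dirichlet's theorem, the Dirichlet density of a finite union of the $D_j$ is the Haar measure of the union of the corresponding classes $C_p$, so (2) follows from \eqref{eqn:footprint}. Finally, $\bigcup_{j\ge L}D_j$ contains $\bigcup_{j\ge L}R_j$, which has relative natural density $1$ in the primes and hence Dirichlet density $1$. This is (3).

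Let $I$ and $D$ be given by the lemma, and keep only the pairs $(n(p),p)$ with $p\in R_j$ and $j\in I$. The primes that survive the resulting delayed sieve are exactly those outside $D$, which proves part (2).
\end{proof}

\begin{remark}\label{rem:N}
Neither construction answers Erd\H{o}s's question for $\N$. In a single field, the bound $j^{-3/4}$ of Proposition~\ref{prop:block}(3) cannot be replaced by a summable one, since the argument of Section~\ref{sec:products} would then contradict Theorem~\ref{thm:main}(a). The construction of this section needs a separate modulus for each deleted element, and the integers $n\le2^j$ divisible by $Q(S)$ for some admissible $S$ form only a vanishing proportion of $[1,2^j]$. There are enough of them to delete almost all primes of that size, but too few to delete a positive proportion of the integers.
\end{remark}

\end{document}
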